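\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\out}{out}

\title{\textbf{Optimal Mentor-Initiated Bidirectional Quantum Teleportation with Limited Entanglement and Classical Communication}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose a protocol in which Alice and Bob exchange arbitrary $m$-qubit and $n$-qubit states through any network of mentors, when every entangled link and every party's classical communication are limited. If each mentor may announce an even number of bits, the protocol has entanglement fidelity
\[
\min\{1,\;2^{c_A-2m},\;2^{c_B-2n},\;2^{\lambda-m-n}\},
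\]
and we prove that no interactive protocol does better. Here $c_A$ and $c_B$ are the numbers of bits that Alice and Bob may send, and $\lambda$ is a minimum cut in which a Bell pair counts $1$ and a mentor's bit counts $1/2$. The optimum can be exponentially larger than the fidelity of two independent one-way protocols. For odd budgets we sharpen the square-root bound on the value of a mentor's message. For a chain of mentors we characterize all directed classical networks that permit a perfect exchange. With one mentor, the greatest possible efficiency of a perfect exchange is $1/8$ for two independent links, and $1/6$ if Alice and Bob are only required to start unentangled.
\end{abstract}

\section{Introduction}

Teleportation, discovered by Bennett et al.\ \cite{Bennett1993}, moves an unknown qubit at the price of one Bell pair and two classical bits. In bidirectional teleportation \cite{Vaidman1994}, two parties exchange their states. A perfect exchange of single qubits needs two Bell pairs and two bits in each direction \cite{Collins2001,Eisert2000}.

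Imperfect transmission has mostly been studied with one of the two resources left free. Siddiqui and Wilde \cite{Siddiqui2020} found the optimal error of bidirectional teleportation for several resource states, with free classical communication. Weinar et al.\ \cite{Weinar2013} treated one-way teleportation by Bell measurements with a restricted classical channel. Zhu et al.\ \cite{Zhu2024} gave semidefinite programs for the two-way communication cost of a bipartite channel, with free non-signalling correlations. The min-cut theorems for repeater networks \cite{Azuma2017,Pirandola2019} also take classical communication to be free.

In a mentor-initiated scheme \cite{Choudhury2019,Choudhury2023,Saha2026}, the users start without mutual entanglement. A third party creates it by entanglement swapping \cite{Zukowski1993}, and that party's message is part of the cost. Grudka et al.\ \cite{Grudka2008} showed that swapping one Bell pair exactly takes two bits. The recent work \cite{Broadcast2026} bounds the fidelity of preparing known states from independent links with $K$ possible messages. For a maximally entangled target of Schmidt rank $D$, its bound is $\sqrt K/D$.

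Our starting point is the protocol of Adhya and Yang \cite{Adhya2026}. It exchanges an arbitrary one-qubit state for an arbitrary two-qubit state, using one mentor, $12$ entangled qubits and $12$ bits. Its efficiency is $12.5\%$. That work does not ask whether these resources are necessary, or what can be done with fewer. We answer both questions for all input sizes, and our results are as follows.
\begin{itemize}
\item We find the optimal fidelity on every network of mentors with even budgets, when all quantum and classical resources are limited at once. For odd budgets we obtain a bound that is strictly below $\sqrt K/D$ whenever $K$ is not a square (Theorem~\ref{thm:main}).
\item For a chain of mentors, we give necessary and sufficient conditions on an arbitrary directed network of classical channels (Theorem~\ref{thm:directed}).
\item We show that $12.5\%$ cannot be exceeded with one mentor and two independent links (Theorem~\ref{thm:cost}). Among all resources that leave Alice and Bob unentangled, the optimum is $1/6\approx16.67\%$ (Theorem~\ref{thm:joint}).
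\end{itemize}

Section~\ref{sec2} sets up the problem and describes the protocol, and Section~\ref{sec3} explains how the mentors prepare its entangled channel. Optimality is proved in Section~\ref{sec4}. Section~\ref{sec5} treats directed classical channels and Section~\ref{sec6} treats efficiency. Section~\ref{sec7} closes with the remaining questions.

\section{Proposed Protocol}\label{sec2}

Alice ($A$) holds an $m$-qubit register $a$, whose state is to appear in Bob's register $a'$. Bob ($B$) holds an $n$-qubit register $b$, whose state is to appear in Alice's register $b'$. By symmetry we assume $m\le n$, and we write
\[
N=m+n,\qquad D=2^N .
\]

The set $V$ of parties consists of $A$, $B$ and finitely many mentors. Each pair $u,v$ shares a link of size $e_{uv}\in\{0,1,2,\dots\}$, and different links are independent. In our protocol a link is $e_{uv}$ copies of $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. In our upper bounds it may be any mixture of pure states of Schmidt rank at most $2^{e_{uv}}$. All systems are finite-dimensional, and local operations and shared randomness are free.

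A general protocol is a finite sequence of steps, followed by local operations. In each step one party applies a quantum instrument and sends one bit to some of the others. The senders and recipients are fixed in advance, but the operations of a party may depend on all the data that party holds. Party $v$ may send at most $c_v$ bits in total, and a bit is counted once however many parties receive it.

To measure performance, let $a$ and $b$ be maximally entangled with reference systems $R_A$ and $R_B$. If $\rho$ is the final state, the entanglement fidelity is
\[
F=\langle\Phi|\rho|\Phi\rangle,\qquad
|\Phi\rangle=|\phi^+\rangle^{\otimes m}_{R_Aa'}\otimes|\phi^+\rangle^{\otimes n}_{R_Bb'} .
\]
The state $|\Phi\rangle$ is maximally entangled, with Schmidt rank $D$, between $R_Ab'$ and $a'R_B$. If the protocol has Kraus operators $L_i$ and $U$ is the ideal exchange, then
\begin{equation}\label{eq:kraus}
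F=D^{-2}\sum_i|\tr(U^\dagger L_i)|^2 .
\end{equation}
The exchange is perfect for all inputs if and only if $F=1$. The fidelity averaged over pure states of $ab$ is $(DF+1)/(D+1)$ \cite{Horodecki1999}.

A \emph{cut} is a partition $V=S\sqcup C\sqcup T$ with $A\in S$ and $B\in T$. Thus $C$ is a possibly empty set of mentors. Put $e(S,T)=\sum_{u\in S,\,v\in T}e_{uv}$ and define
\begin{align}
\lambda&=\min_{(S,C,T)}\Big(e(S,T)+\frac12\sum_{v\in C}c_v\Big),\label{eq:lambda}\\
\ell&=\max\{0,\;2m-c_A,\;2n-c_B,\;N-\lambda\}.\label{eq:ell}
\end{align}
For $K\ge1$ let
\[
g(K)=\frac{k(k+1)+K}{2k+1},\qquad k=\lfloor\sqrt K\rfloor .
\]
This increasing function interpolates $\sqrt K$ linearly between consecutive squares. Hence $g(K)\le\sqrt K$, with equality only at squares.

\begin{theorem}\label{thm:main}
For all budgets, every protocol satisfies
\[
F\le\min\big\{1,\;2^{c_A-2m},\;2^{c_B-2n},\;2^{-N}g(4^\lambda)\big\}\le2^{-\ell}.
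\]
If every mentor's budget is even, then $F=2^{-\ell}$ is attained. The optimal protocol can be chosen so that the mentors act once, simultaneously, before Alice and Bob.
\end{theorem}

We describe the protocol here and prove the upper bound in Section~\ref{sec4}. Suppose that the mentors' budgets are even. Then $\lambda$ and $\ell$ are integers, and $0\le\ell\le2n$. The mentors first supply Alice and Bob with $\lambda$ Bell pairs, as shown in Section~\ref{sec3}. Alice and Bob then split their inputs into blocks of the five types in Table~\ref{tab:blocks}.

\begin{table}[H]
\centering\small
\caption{The blocks of the protocol.}\label{tab:blocks}
\begin{tabular}{llclc}
\toprule
Block & Input & Bell pairs & Bits sent & Fidelity\\
\midrule
Teleport & one qubit & 1 & 2 by the sender & $1$\\
Measure & one qubit & 0 & 1 by the sender & $1/2$\\
Discard & one qubit & 0 & none & $1/4$\\
Parity & one qubit of each user & 1 & 1 by each user & $1/2$\\
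Idle & one qubit of each user & 0 & none & $1/4$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Teleport} is ordinary teleportation. In \emph{Measure}, the sender measures in the computational basis and the receiver prepares the announced state. In \emph{Discard}, the receiver prepares $|0\rangle$. The Kraus operators of the last two are $\{|0\rangle\langle0|,|1\rangle\langle1|\}$ and $\{|0\rangle\langle0|,|0\rangle\langle1|\}$, so \eqref{eq:kraus} gives the fidelities $1/2$ and $1/4$.

The other two blocks couple the directions. In \emph{Idle}, each user outputs his or her own input qubit. The fidelity is $|\tr\mathrm{SWAP}|^2/16=1/4$.

\emph{Parity} begins with the standard nonlocal parity measurement (cf.\ \cite{Aharonov1986,Vaidman1994}). Each user applies a CNOT from the input qubit to his or her half of a Bell pair, so that
\[
|i,j\rangle\,|\phi^+\rangle\;\longmapsto\;|i,j\rangle\,\frac1{\sqrt2}\sum_{r=0}^1|r\oplus i,\;r\oplus j\rangle .
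\]
They measure these halves and announce the results $s_A$ and $s_B$. The operator applied to the inputs is $\Pi_w/\sqrt2$, where $w=s_A\oplus s_B$ and $\Pi_w$ projects onto the span of the $|i,j\rangle$ with $i\oplus j=w$. Both users now apply $\sigma_x^w$, which sends each such $|i,j\rangle$ to $|j,i\rangle$. Each value of $w$ arises from two outcomes, so the block has Kraus operators $\mathrm{SWAP}\,\Pi_0$ and $\mathrm{SWAP}\,\Pi_1$. Its fidelity is $(2^2+2^2)/16=1/2$.

The blocks are chosen according to Table~\ref{tab:allocation}.

\begin{table}[H]
\centering\small
\caption{Numbers of blocks. In the first row, $\ell=2j+i$ with $i\in\{0,1\}$.}\label{tab:allocation}
\begin{tabular}{lcccccc}
\toprule
 & Idle & Parity & Teleport & Teleport & Measure & Discard\\
Range & & & $A\to B$ & $B\to A$ & $B\to A$ & $B\to A$\\
\midrule
$0\le\ell\le2m$ & $j$ & $i$ & $m-j-i$ & $n-j-i$ & 0 & 0\\
$2m<\ell\le N$ & $m$ & 0 & 0 & $N-\ell$ & $\ell-2m$ & 0\\
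$N<\ell\le2n$ & $m$ & 0 & 0 & 0 & $2n-\ell$ & $\ell-N$\\
\bottomrule
\end{tabular}
\end{table}

In every row the entries are nonnegative, and the blocks cover Alice's $m$ qubits and Bob's $n$ qubits. Fidelities multiply over blocks. In the three rows, $-\log_2F$ equals
\[
2j+i,\qquad 2m+(\ell-2m),\qquad 2m+(2n-\ell)+2(\ell-N),
\]
and each of these is $\ell$. Adding the costs in Table~\ref{tab:blocks}, every row uses $\max\{N-\ell,0\}$ Bell pairs, $\max\{2m-\ell,0\}$ bits from Alice and $2n-\ell$ bits from Bob. By \eqref{eq:ell}, these numbers are at most $\lambda$, $c_A$ and $c_B$. The protocol therefore attains $F=2^{-\ell}$ within the budgets.

Coupling the directions can give an exponential gain. Take $c_A=2m-\ell$, $c_B=2n-\ell$ and $\lambda=N-\ell$, with $\ell\le2m$. By Theorem~\ref{thm:main} with one input empty, each direction on its own has fidelity at most $2^{-\ell}$. Two independent one-way protocols thus reach at most $4^{-\ell}$, whereas ours reaches $2^{-\ell}$.

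\section{Preparation of Entangled Channels}\label{sec3}

We now show how mentors with even budgets deliver $\lambda$ Bell pairs. As in \cite{Azuma2017,Pirandola2019}, entanglement is swapped along paths, but here the classical budgets act as vertex capacities.

We use Menger's theorem in the following form \cite{Ford1962}. Give nonnegative integer capacities to the edges of an undirected graph and to its vertices other than $A$ and $B$. Then the largest number of $A$--$B$ paths that together respect the capacities, with repetitions allowed, equals the least total capacity of a set of edges and vertices meeting every $A$--$B$ path.

Give the link $uv$ capacity $e_{uv}$ and the mentor $v$ capacity $c_v/2$. Consider a set of links and mentors that meets every path, and let $C$ be its set of mentors. Let $S$ be the set of parties reachable from $A$ after the set is deleted, and let $T=V\setminus(S\cup C)$. Every link between $S$ and $T$ has been deleted, so the set has capacity at least $e(S,T)+\frac12\sum_{v\in C}c_v\ge\lambda$. Hence there are $\lambda$ paths respecting the capacities.

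Reserve for each path one Bell pair on each of its links. Every mentor $v$ on the path measures its two reserved qubits in the Bell basis
\[
|\phi_{xz}\rangle=(I\otimes\sigma_x^x\sigma_z^z)|\phi^+\rangle,\qquad x,z\in\{0,1\},
\]
and announces the outcome $(x_v,z_v)$. Up to a phase, the two end qubits are left in $|\phi_{xz}\rangle$ with $x=\bigoplus_vx_v$ and $z=\bigoplus_vz_v$. Bob turns this into $|\phi^+\rangle$ by a Pauli operation. Mentor $v$ lies on at most $c_v/2$ paths and so sends at most $c_v$ bits. This completes the proof of attainability in Theorem~\ref{thm:main}.

Each six-qubit resource of \cite{Adhya2026} is a product of three Bell pairs. Up to the routing of the mentor's bits, that protocol is the case $(m,n)=(1,2)$, $\ell=0$ of ours, with one mentor.

\section{Optimality of the Protocol}\label{sec4}

The fidelity is an average over the shared randomness and is linear in the state of each link. We may therefore fix the randomness and take every link to be pure. Let $\omega$ be the initial state of all systems, including the references.

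For $X\subseteq V$, let $\out(X)$ be the number of bits that members of $X$ send to at least one party outside $X$. A \emph{history} $h$ lists the values of all bits except those that stay within $X$. For a fixed history, each party $v\notin X$ applies a completely positive map $\mathcal E_h^v$ to its own systems. Put $\mathcal E_h=\bigotimes_{v\notin X}\mathcal E_h^v$. The members of $X$ jointly apply a trace-nonincreasing completely positive map. Once their outputs are discarded, this map is described by an operator $0\le P_h\le I$ on their initial systems. The unnormalized final state of the other systems, which always include both references, is
\begin{equation}\label{eq:history}
\tau_h=\mathcal E_h\big(\tr_X[P_h\,\omega]\big),\qquad\sum_h\tr\tau_h=1 .
\end{equation}
The first lemma is the familiar argument of guessing a message, in operator form.

\begin{lemma}\label{lem:remove}
We have $\tau_h\le\mathcal E_h(\tr_X\omega)$. For every positive operator $\gamma$ on the systems outside $X$,
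\[
\sum_h\tr\mathcal E_h(\gamma)=2^{\out(X)}\tr\gamma .
\]
\end{lemma}

\begin{proof}
The inequality holds because $\tr_X[(I-P_h)\omega]\ge0$ and $\mathcal E_h$ is completely positive. For the identity, fix the values of the bits leaving $X$. The other parties then run a protocol among themselves in which these bits are constants. Summing $\mathcal E_h$ over the remaining bits therefore gives a trace-preserving map. There are $2^{\out(X)}$ ways to fix the values.
\end{proof}

The second lemma limits the entanglement of an operator that lies below a product operator.

\begin{lemma}\label{lem:key}
Let $\alpha,\beta\ge0$ act on $\mathbb C^D$, let $0\le\tau\le\alpha\otimes\beta$, and let $|\Phi\rangle\in\mathbb C^D\otimes\mathbb C^D$ be maximally entangled. For every integer $k\ge1$,
\[
(2k+1)\,D\,\langle\Phi|\tau|\Phi\rangle\le k(k+1)\tr\tau+\tr\alpha\,\tr\beta .
\]
\end{lemma}

\begin{proof}
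\textsc{Step I: reduction to rank one.}
Choose bases with $|\Phi\rangle=D^{-1/2}\sum_i|ii\rangle$. Put $\gamma=\alpha\otimes\beta$ and $W=(2k+1)D|\Phi\rangle\langle\Phi|-k(k+1)I$. We must show that $\tr(W\tau)\le\tr\gamma$.

Write $\tau=\gamma^{1/2}Q\gamma^{1/2}$ with $0\le Q\le I$. The operator $\gamma^{1/2}W\gamma^{1/2}$ is a positive operator of rank at most one minus a positive operator, so it has at most one positive eigenvalue. If it has none, then $\tr(W\tau)\le0$. Otherwise $\tr(W\tau)$ is largest when $Q=|\xi\rangle\langle\xi|$ for a unit vector $\xi$. It is thus enough to treat $\tau=|\psi\rangle\langle\psi|$ with $\psi=\gamma^{1/2}\xi$.

\textsc{Step II: reduction to scalars.}
The coefficient matrices of $\psi$ and $\xi$ satisfy $\Psi=\alpha^{1/2}\,\Xi\,(\beta^{1/2})^{\mathsf T}$. Write the singular values of $\Psi$ as $x_1^3,\dots,x_D^3$, and put $p_j=\sum_ix_i^j$. Then
\[
D\langle\Phi|\tau|\Phi\rangle=|\tr\Psi|^2\le p_3^2,\qquad\tr\tau=p_6 .
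\]
Let $s_i(\cdot)$ denote singular values in decreasing order. Horn's inequalities \cite[Section 3.3]{Horn1991} give $\sum_is_i(G_1G_2G_3)^p\le\sum_i[s_i(G_1)s_i(G_2)s_i(G_3)]^p$ for all $p>0$. Taking $p=2/3$ and applying H\"older's inequality with exponents $(3,3,3)$, we get
\[
p_2\le\sum_i\big[s_i(\alpha)\,s_i(\Xi)^2\,s_i(\beta)\big]^{1/3}\le(\tr\alpha\,\tr\beta)^{1/3}.
\]
It remains to prove that
\begin{equation}\label{eq:scalar}
k(k+1)p_6+p_2^3-(2k+1)p_3^2\ge0 .
\end{equation}

\textsc{Step III: the scalar inequality.}
Let $f(s)$ be the left side of \eqref{eq:scalar} with every $x_i$ replaced by $\min\{x_i,s\}$. The function $f$ is continuous and piecewise polynomial. It vanishes at $s=0$ and equals the left side of \eqref{eq:scalar} for large $s$. For $s>0$ different from all the $x_i$, differentiation gives
\[
f'(s)=6s^5\,\#\{i:x_i>s\}\,\big[k(k+1)+u^2-(2k+1)w\big],
\]
where $y_i=\min\{x_i/s,1\}^2\in[0,1]$, $u=\sum_iy_i$ and $w=\sum_iy_i^{3/2}$.

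If $u\notin(k,k+1)$, then $w\le u$ shows that the bracket is at least $(u-k)(u-k-1)\ge0$. Now let $u=k+\theta$ with $0<\theta<1$. On the polytope $\{y\in[0,1]^D:\sum_iy_i=u\}$, the convex function $w$ is largest at a vertex. Every vertex has $k$ coordinates equal to $1$, one equal to $\theta$, and the rest equal to $0$. Hence $w\le k+\theta^{3/2}$, and the bracket is at least
\[
2k\theta+\theta^2-(2k+1)\theta^{3/2}=\theta\,(1-\sqrt\theta)\,(2k-\sqrt\theta)\ge0 .
\]
So $f$ is nondecreasing, and \eqref{eq:scalar} follows.
\end{proof}

\begin{proposition}\label{prop:cuts}
Every protocol satisfies the following bounds.
\begin{itemize}
\item[(a)] If $A\in X$ and $B\notin X$, then $F\le2^{\out(X)-2m}$. If $B\in X$ and $A\notin X$, then $F\le2^{\out(X)-2n}$.
\item[(b)] For every cut $(S,C,T)$, with $K=4^{e(S,T)}\,2^{\out(C)}$,
\[
F\le g(K)/D\le2^{\,e(S,T)+\out(C)/2-N}.
\]
\end{itemize}
Part (a) holds for any shared resource state, whether or not it consists of independent links.
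\end{proposition}

\begin{proof}
(a) Suppose that $A\in X$ and $B\notin X$. In $\tr_X\omega$ the reference $R_A$ is maximally mixed and independent of everything else, and $\mathcal E_h$ does not act on it. By Lemma~\ref{lem:remove}, the marginal of $\tau_h$ on $R_Aa'$ is at most $2^{-m}I\otimes\beta_h$, where $\beta_h\ge0$ and $\sum_h\tr\beta_h=2^{\out(X)}$. The overlap of $2^{-m}I\otimes\beta_h$ with $|\phi^+\rangle^{\otimes m}$ is $4^{-m}\tr\beta_h$. Discarding $R_Bb'$ cannot lower the fidelity, so summing over $h$ gives the first bound. The second is symmetric.

(b) Let $\psi$ be a link between $u\in S$ and $v\in T$, with Schmidt rank $r\le2^{e_{uv}}$. Let $\psi_u$ be its marginal at $u$, and let $\Pi$ project onto its support at $v$. Taking the inverse on the support, we have $\langle\psi|(\psi_u\otimes\Pi)^{-1}|\psi\rangle=r$. Therefore
\[
|\psi\rangle\langle\psi|\le r\,\psi_u\otimes\Pi,
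\]
and the right side is a product operator of trace $r^2\le4^{e_{uv}}$.

Count $R_A$ with $S$ and $R_B$ with $T$. After $C$ is traced out, the links between $S$ and $T$ are the only tensor factors of $\omega$ that meet both sides. Replacing each of them by its product bound gives
\[
\tr_C\omega\le\gamma_S\otimes\gamma_T,\qquad\tr\gamma_S\,\tr\gamma_T\le4^{e(S,T)} .
\]
Apply Lemma~\ref{lem:remove} with $X=C$. Each $\mathcal E_h$ is a product across $S$ and $T$. Hence the marginal $\tau'_h$ of $\tau_h$ on $(R_Ab')(a'R_B)$ satisfies $\tau'_h\le\alpha_h\otimes\beta_h$, for positive operators with $\sum_h\tr\alpha_h\,\tr\beta_h\le K$. Summing Lemma~\ref{lem:key} over $h$ gives
\[
(2k+1)DF\le k(k+1)+K .
\]
The choice $k=\lfloor\sqrt K\rfloor$ proves (b).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Use (a) with $X=\{A\}$ and $X=\{B\}$. Use (b) with a cut attaining the minimum in \eqref{eq:lambda}. For this cut $\out(C)\le\sum_{v\in C}c_v$, so $K\le4^\lambda$.
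\end{proof}

The formula $2^{-\ell}$ can fail for odd budgets, and rounding the budgets down does not repair it. Let one mentor share a Bell pair with each user and send one bit, and take $m=0$, $n=1$, $c_B=2$. Then $2^{-\ell}=1/\sqrt2$, while a silent mentor would give $1/2$. The true optimum $F^*$ satisfies
\begin{equation}\label{eq:odd}
5/8\le F^*\le g(2)/2=2/3 .
\end{equation}
For the lower bound, the mentor announces whether a Bell measurement gave $|\phi^+\rangle$. The users apply Teleport if it did and Measure otherwise, which gives $\frac14+\frac34\cdot\frac12=\frac58$.

The exponent $\ell$ is nevertheless correct for all budgets. If $m$, $n$ and all the resources are multiplied by an even integer $r$, Theorem~\ref{thm:main} shows that the optimum is exactly $2^{-r\ell}$.

\section{Protocol over Directed Classical Channels}\label{sec5}

So far a party could address anyone. We now suppose that each bit has one recipient, and that $u$ can send at most $c_{uv}$ bits to $v$. The nonnegative integers $c_{uv}$ are arbitrary. The entangled links form a chain $A=v_0,v_1,\dots,v_d=B$ through all the parties, with $e_i$ Bell pairs between $v_{i-1}$ and $v_i$. Mentors may relay classical data. We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

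\begin{theorem}\label{thm:directed}
Let $0\le j\le m$ be an integer. Fidelity $F\ge4^{-j}$ is attainable if and only if $e_i\ge N-2j$ for all $i$ and, for every nonempty $X\subseteq V$,
\begin{equation}\label{eq:directed}
\sum_{u\in X,\;v\notin X}c_{uv}\;\ge\;2(m-j)\,[B\notin X]+2(n-j)\,[A\notin X].
\end{equation}
In particular, the case $j=0$ characterizes perfect exchange.
\end{theorem}

\begin{proof}
\emph{Necessity.} Cutting the chain at its $i$th link, with $C=\emptyset$, gives $e_i\ge N-2j$ by Proposition~\ref{prop:cuts}(b). The left side of \eqref{eq:directed} is at least $\out(X)$. If $X$ contains both users, there is nothing to prove. If it contains exactly one, use Proposition~\ref{prop:cuts}(a).

If $X$ contains neither, choose $v_i\in X$ and put $C=X$. Let $S$ and $T$ consist of the parties outside $X$ that come before and after $v_i$, respectively. Then $e(S,T)=0$, and Proposition~\ref{prop:cuts}(b) gives $\out(X)\ge2(N-2j)$, as required.

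\emph{Sufficiency.} We use Edmonds' branching theorem \cite{Edmonds1973}. Let $r_1,\dots,r_p$ be vertices of a directed multigraph, not necessarily distinct. The theorem states that there are $p$ arc-disjoint spanning trees, the $i$th directed towards $r_i$, if and only if at least $\#\{i:r_i\notin X\}$ arcs leave each nonempty vertex set $X$.

Take $c_{uv}$ parallel arcs from $u$ to $v$. By \eqref{eq:directed}, there are $2(m-j)$ spanning trees directed towards $B$ and $2(n-j)$ directed towards $A$, all arc-disjoint.

Use $j$ Idle blocks. To each of the remaining $N-2j$ qubits assign one Bell pair on every link, and two trees directed towards the qubit's receiver. The sender measures the qubit together with the adjacent half of a Bell pair in the Bell basis. Each mentor measures its two halves in the same basis. With outcomes $(x_v,z_v)$, the receiver holds the qubit up to the operator $\sigma_x^x\sigma_z^z$, where $x=\bigoplus_vx_v$ and $z=\bigoplus_vz_v$.

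The first tree delivers $x$. Starting from the leaves, each party other than the receiver adds $x_v$ to the bits from its children, modulo $2$, and passes the sum to its parent. The second tree delivers $z$ in the same way. Each arc carries one bit, and the receiver can undo the Pauli operator. These qubits are thus sent perfectly, and $F=4^{-j}$.
\end{proof}

For one mentor $M$ and $j=0$, condition \eqref{eq:directed} consists of five inequalities:
\begin{gather*}
c_{AB}+c_{AM}\ge2m,\qquad c_{AB}+c_{MB}\ge2m,\\
c_{BA}+c_{BM}\ge2n,\qquad c_{BA}+c_{MA}\ge2n,\qquad c_{MA}+c_{MB}\ge2N .
\end{gather*}
The protocol of \cite{Adhya2026} is the solution $c_{AB}=c_{MB}=2$, $c_{BA}=c_{MA}=4$. Another solution is $c_{AM}=c_{MB}=2$, $c_{BM}=c_{MA}=4$. So the same $12$ bits suffice when Alice and Bob have no direct classical channel.

\section{Efficiency of the Protocol}\label{sec6}

Following \cite{Adhya2026}, we rate a perfect exchange by
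\[
\eta=\frac{N}{q_c+b_t},
\]
where $q_c$ is the number of qubits in the shared resource and $b_t$ is the total number of bits sent. We first consider independent links.

\begin{theorem}\label{thm:cost}
Suppose that a shortest path of links from Alice to Bob has length $d$. Every protocol with fidelity $F>0$ satisfies
\[
q_c+b_t\ge4d\,(N+\log_2F).
\]
Equality is attained on a chain for $F=2^{-\ell}$, for every integer $0\le\ell\le2m$. In particular, the greatest efficiency of a perfect exchange at distance $d$ is $1/(4d)$.
\end{theorem}

\begin{proof}
Take $e_{uv}$ to be the number of qubits at the smaller end of the link $uv$. Then $q_c$ is at least twice the total size of the links. Put $\nu=N+\log_2F$, and let $V_i$ be the set of parties at distance $i$ from Alice. Proposition~\ref{prop:cuts} gives three estimates.
\begin{itemize}
\item For $0\le i<d$, the cut with $S=V_0\cup\dots\cup V_i$ and $C=\emptyset$ gives $e(V_i,V_{i+1})\ge\nu$. Hence $q_c\ge2d\nu$.
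\item For $0<i<d$, the cut with $S=V_0\cup\dots\cup V_{i-1}$ and $C=V_i$ has $e(S,T)=0$. Hence $\out(V_i)\ge2\nu$, and the mentors send at least $2(d-1)\nu$ bits.
\item Alice and Bob together send at least $(2m+\log_2F)+(2n+\log_2F)=2\nu$ bits.
\end{itemize}
These add up to $4d\nu$. For $\ell\le2m$, our protocol on a chain with $N-\ell$ Bell pairs per link meets all three estimates with equality.
\end{proof}

With one mentor and two independent links we have $d=2$, so $\eta\le1/8$ for all $m$ and $n$. Table~\ref{tab:example} lists optimal protocols for the task of \cite{Adhya2026}.

\begin{table}[H]
\centering\small
\caption{Optimal $1\leftrightarrow2$ exchange with one mentor. The last column bounds two independent one-way protocols with the same budgets.}\label{tab:example}
\begin{tabular}{ccccc}
\toprule
$q_c$ & $(c_M,c_A,c_B)$ & $q_c+b_t$ & Optimal $F$ & Independent directions\\
\midrule
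12 & $(6,2,4)$ & 24 & $1$ & $\le1$\\
8 & $(4,1,3)$ & 16 & $1/2$ & $\le1/4$\\
4 & $(2,0,2)$ & 8 & $1/4$ & $\le1/16$\\
\bottomrule
\end{tabular}
\end{table}

A higher efficiency therefore needs a different kind of resource. We keep the defining feature of a mentor-initiated scheme, that Alice and Bob start unentangled, and allow any three-party state with this property.

\begin{theorem}\label{thm:joint}
Let a mentor, Alice and Bob hold $q_M$, $q_A$ and $q_B$ qubits of a state whose marginal on Alice and Bob is separable. Put $\kappa=\min\{q_M,q_A,q_B,c_M\}$. For all nonnegative integer budgets, the greatest fidelity over such states and all protocols is
\[
\min\{1,\;2^{c_A-2m},\;2^{c_B-2n},\;2^{\kappa-N}\}.
\]
In particular, the greatest efficiency of a perfect exchange is $1/6$.
\end{theorem}

\begin{proof}
For attainability we use the resource of Karlsson and Bourennane \cite{Karlsson1998}. Share $\kappa$ copies of $(|000\rangle+|111\rangle)/\sqrt2$, whose marginal on Alice and Bob is separable. The mentor measures each qubit in the eigenbasis of $\sigma_x$ and announces the result. After conditional $\sigma_z$ corrections, the users have $\kappa$ Bell pairs. They then run the protocol of Section~\ref{sec2} with $\kappa$ in place of $\lambda$.

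For the converse, the bounds involving $c_A$ and $c_B$ follow from Proposition~\ref{prop:cuts}(a). Merging the mentor with Bob leaves a single link of size $q_A$, so Proposition~\ref{prop:cuts}(b) gives $F\le2^{q_A-N}$. Likewise $F\le2^{q_B-N}$.

Formula \eqref{eq:history} and Lemma~\ref{lem:remove} hold for any initial state $\omega$. Apply them with $X=\{M\}$ and put $\gamma_h=\mathcal E_h(\tr_M\omega)$. This operator is separable between Alice, with $R_A$, and Bob, with $R_B$. For $\alpha,\beta\ge0$ we have
\[
\langle\Phi|\alpha\otimes\beta|\Phi\rangle=\tr(\alpha\beta^{\mathsf T})/D\le\tr\alpha\,\tr\beta/D ,
\]
so the overlap of $\gamma_h$ with $|\Phi\rangle$ is at most $\tr\gamma_h/D$. Lemma~\ref{lem:remove} now gives $F\le2^{c_M-N}$.

Moreover, $P_h\le(\tr P_h)I$, so \eqref{eq:history} gives $\tau_h\le(\tr P_h)\gamma_h$. Hence
\[
DF\le\sum_h\tr P_h\,\tr\gamma_h=2^{q_M}.
\]
The equality holds because the sum is the trace of the output when the whole protocol, which is trace preserving, is applied to $I_M\otimes\tr_M\omega$.

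Finally, $F=1$ forces $q_c\ge3N$ and $b_t\ge N+2m+2n=3N$. The protocol above meets both bounds.
\end{proof}

For arbitrary $1\leftrightarrow2$ inputs, the optimum is thus $9$ entangled qubits and $9$ bits, against $12$ and $12$ in \cite{Adhya2026}. The efficiency rises from $12.5\%$ to $16.67\%$. This also exceeds the $13.64\%$ quoted in \cite{Adhya2026} for the scheme of \cite{Saha2026}, although that scheme includes controllers and sends only Bell-like two-qubit states.

\section{Discussion and Conclusion}\label{sec7}

We have determined the optimal fidelity of mentor-initiated bidirectional teleportation on every network whose mentors have even budgets. It depends only on the largest of three shortfalls: in Alice's bits, in Bob's bits, and in the cut $\lambda$. The shortfalls do not add, because the Parity and Idle blocks make the errors in the two directions coincide. Clifford gates and computational-basis measurements attain the optimum, and neither interaction nor more general measurements can improve it. The same bounds identify the directed classical networks that support a chain of mentors, and they give the optimal efficiencies $1/(4d)$ and $1/6$.

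Two questions remain open. For odd mentor budgets we have the exact exponent, but in general only bounds on the fidelity of a single exchange; \eqref{eq:odd} is the smallest unresolved case. It would also be of interest to extend Theorem~\ref{thm:directed} from chains to arbitrary networks of entangled links.

\end{document}
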